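\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Le}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\G}{{\cal G}}
\newcommand{\Proof}{P r o o f. }
\newcommand{\eop}{\hfill $\Box$\medskip}

\begin{document}
\title{A short proof of the regularity theorem for the Navier-Stokes system
in polyhedral domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A new proof is given for the theorem of Maz'ya and Rossmann on the weighted
$W^{2,s}$ regularity of weak solutions to mixed boundary value problems for the
Navier-Stokes system in a polyhedral domain. The theorem is derived from the
known result for the Stokes system with the same exponents. No bootstrap and no
imbedding theorems for weighted spaces are needed, and all $s\in(1,\infty)$ are
treated at once. The method also yields the companion results in weighted
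$W^{1,s}$ and H\"older spaces.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

The velocity $u$ and the pressure $p$ of a stationary viscous flow satisfy the
Navier-Stokes system
\begin{equation}\label{NS}
-\nu\Delta u+(u\cdot\nabla)\,u+\nabla p=f,\qquad -\nabla\cdot u=g.
\end{equation}
We study it in a domain $\G\subset\mathbb R^3$ of polyhedral type. On each face,
one prescribes either the velocity, or the tangential velocity and the normal
stress, or the normal velocity and the tangential stress, or the whole stress
vector.

The main theorem of Maz'ya and Rossmann \cite[Th.3.6]{mr} states that every weak
solution $(u,p)\in W^{1,2}(\G)^3\times L_2(\G)$, however large, belongs to the
weighted space $W^{2,s}_{\beta,\delta}(\G)^3\times W^{1,s}_{\beta,\delta}(\G)$,
provided that the data are regular and compatible and that the weight exponents
satisfy certain spectral conditions. Here we obtain this theorem from two
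observations on the operator $Qv=(v\cdot\nabla)\,v$.
\begin{itemize}
\item Modulo forces in $C_0^\infty(\G)^3$, the Stokes problem has a solution
operator $T:L_{3/2}\to W^{1,2}$ of arbitrarily small norm. As a consequence,
every weak solution is the $W^{1,2}$ limit of iterates $u_{n+1}=a-TQu_n$, where
$a$ solves a linear problem with regular data.
\item On bounded subsets of $W^{1,2}$, the quadratic term grows less than
linearly: for every $\epsilon>0$,
\[
\|Qv\|_{W^{0,s}_{\beta,\delta}}\le\epsilon\,\|v\|_{W^{2,s}_{\beta,\delta}}+C .
\]
Hence the iterates are bounded in $W^{2,s}_{\beta,\delta}$, and their limit lies
in this space.
\end{itemize}
The inequality requires only Taylor's formula, H\"older's inequality and the
imbedding $W^{1,2}\subset L_6$. The assumption $\beta_j+3/s<5/2$ of
\cite[Th.3.6]{mr} turns out to be unnecessary.

Weighted regularity results for the Dirichlet problem in polyhedral domains are
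due to Maz'ya and Plamenevski\u{\i} \cite{mp}; see also Nicaise \cite{nic}. The
mixed problem for the linear Stokes system was settled in
\cite{mr-lp,mr-sch}, and the book \cite{book} gives an account of the whole
theory. The contribution of \cite{mr} is the passage from the linear to the
nonlinear problem. There, the exponents are improved step by step, separately in
four ranges of $s$. The argument relies on eight lemmas (weighted imbeddings, a
decomposition near the edges, product estimates) and on a $W^{1,s}$ theorem which
is itself proved in three ranges of $s$. No shorter proof in this generality is
known to us. As in \cite{mr}, the linear theorems of \cite{mr-lp,mr-sch} are
quoted without proof. They are stated below, and nothing that is proved in
\cite{mr} is used.

The individual devices have predecessors. Iterations which contract in a weak
norm and stay bounded in a strong one underlie the regularity lifting of Ma, Chen
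and Li \cite{mcl}. Producing smallness by splitting off a regular part is
familiar from Brezis and Kato \cite{bk} and from the finite-dimensional reduction
of Foias and Temam \cite{ft}. The choice of a radius depending on the point in
Section 2 is Hedberg's trick \cite{hed}, which was applied to derivatives by
Maz'ya and Shaposhnikova \cite{ms}. It is followed by Schur's test. What we add is
the combination of these devices, by which the intermediate spaces disappear.

The paper has four sections. Section 1 contains the iteration, Section 2 the
estimate of $Q$, and Section 3 the main theorem. In Section 4, which is not needed
for the main theorem, the same iteration gives the other three regularity theorems
\cite[Th.3.5, 3.7, 3.8]{mr}. The examples and the existence results for small data
in \cite{mr} are not considered here.

\section{Weak solutions and their approximation}

\subsection{The domain}

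Let $\G$ be a bounded domain of polyhedral type. This means that $\partial\G$ is
made up of smooth faces $\Gamma_1,\ldots,\Gamma_N$, smooth edges $M_1,\ldots,M_m$
and vertices $x^{(1)},\ldots,x^{(d)}$, and that local $C^\infty$ diffeomorphisms
transform $\G$ into a dihedron near each edge point and into a polyhedral cone
near each vertex. The domain need not be Lipschitz. We write $\rho_j$ and $r_k$
for the distances to $x^{(j)}$ and $M_k$, and we put
\[
\rho=\min_j\rho_j,\qquad r=\min(\rho,r_1,\ldots,r_m),\qquad
B(x,t)=\{y\in\G:\ |y-x|<t\}
\]
($\rho=1$ if there are no vertices).

The planes of the faces cut a dihedron or a polyhedral cone into finitely many
open convex cones ${\cal C}$, and $x+{\cal C}\subset{\cal C}$ for
$x\in\overline{\cal C}$. Thus $\G$ has the cone property: each $x\in\G$ is the
vertex of a closed circular cone in $\G$ of fixed aperture and height. In
particular, $W^{1,2}(\G)$ is imbedded continuously into $L_6(\G)$ and compactly
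into $L_3(\G)$ (see \cite[Ch.4, 6]{af}). We fix $\gamma\in(0,1/5]$ so small that
$\gamma\rho$ does not exceed the height of these cones and that
\begin{equation}\label{sep}
r_i+r_k\ge\gamma\rho\quad\mbox{in $\G$ for }i\ne k.
\end{equation}
This is possible because edges meet only at vertices and at nonzero angles.

The same symbols are used for spaces of scalar and vector functions, and the
domain $\G$ is omitted. The norms in $W^{1,2}$ and $L_s$ are denoted by
$\|\cdot\|$ and $\|\cdot\|_s$. The sign $\asymp$ stands for a two-sided estimate.

\subsection{The boundary value problem}

A number $d_j\in\{0,1,2,3\}$ is attached to each face $\Gamma_j$. Accordingly,
$S_ju$ is the vector $u$, its tangential part, its normal part, or is absent.
The complementary components of the stress vector $-pn+2\nu\varepsilon(u)n$ are
denoted by $N_j(u,p)$. Here $n$ is the outer normal and $\varepsilon(u)$ is the
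symmetric part of $\nabla u$. The boundary conditions for (\ref{NS}) are
$S_ju=h_j$, $N_j(u,p)=\phi_j$ on $\Gamma_j$. Let
\[
V=\{v\in W^{1,2}:\ S_jv=0\mbox{ on }\Gamma_j\mbox{ for all }j\},\qquad
L_V=\{v\in V:\ \varepsilon(v)=0\}.
\]
The space $L_V$ consists of rigid motions and has finite dimension. For
$F\in V^*$, we say that $(u,p)\in W^{1,2}\times L_2$ solves the {\em linear
problem with data} $(F,g,h)$ if $-\nabla\cdot u=g$, $S_ju=h_j$ on $\Gamma_j$, and
\[
\int_\G\big(2\nu\,\varepsilon(u):\varepsilon(v)-p\,\nabla\cdot v\big)\,dx=F(v)
\quad\mbox{for all }v\in V.
\]
The right-hand sides $f$ and $\phi_j$ correspond to the functional
\begin{equation}\label{F}
F(v)=\int_\G(f+\nu\nabla g)\cdot v\,dx+\sum_j\int_{\Gamma_j}\phi_j\cdot v\,dS.
\end{equation}
We regard $L_{3/2}$ as a subspace of $V^*$. Since $W^{1,2}\subset L_6$,
H\"older's inequality gives
\begin{equation}\label{Q}
\|Qv-Qv'\|_{3/2}\le c_0\,\big(\|v\|+\|v'\|\big)\,\|v-v'\|.
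\end{equation}
A {\em weak solution of the Navier-Stokes problem} with data $(F,g,h)$ is a pair
$(u,p)$ which solves the linear problem with data $(F-Qu,g,h)$.

\subsection{An approximate inverse for the linearized problem}

By \cite[Th.5.1]{mr-lp}, the linear problem with data $(F,0,0)$ is solvable if
$F\in V^*$ vanishes on $L_V$, and the velocity is unique modulo $L_V$. Let $T_0F$
be the velocity which is orthogonal to $L_V$. The operator $T_0$ is bounded,
because its graph is closed. Indeed, if $F_n\to0$ and $T_0F_n\to v$ in $V$, then
$\nabla\cdot v=0$, and testing with $v$ gives $\varepsilon(v)=0$, so that $v=0$.

\begin{Le}\label{LT}
For every $\kappa>0$, there is a linear operator $T:L_{3/2}\to V$ of norm at most
$\kappa$ such that $Tf$ is the velocity of a solution of the linear problem with
data $(f+\psi,0,0)$, where $\psi\in C_0^\infty(\G)$ depends on $f$.
\end{Le}

\Proof To define $J_\eta f\in C_0^\infty(\G)$, replace $f$ by zero in the
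$2\eta$-neighborhood of $\partial\G$ and mollify with radius $\eta$. The adjoint
operators $J_\eta^*$ have norm at most 1 in $L_3$ and tend strongly to the
identity as $\eta\to0$. The convergence is uniform on the unit ball of $V$, which
is precompact in $L_3$. Hence the norm of $I-J_\eta:L_{3/2}\to V^*$ tends to zero.

Take a basis $\{e_i\}$ of $L_V$ and functions $\psi_i\in C_0^\infty(\G)$
biorthogonal to it in $L_2$, and put $PF=\sum F(e_i)\,\psi_i$. Then $P$ is bounded
in $V^*$, and $F-PF$ vanishes on $L_V$. For small $\eta$, the operator
$T=T_0(I-P)(I-J_\eta)$ is as required. \eop

\subsection{Successive approximations for the nonlinear problem}

Let $(u,p)$ be a weak solution of the Navier-Stokes problem with data $(F,g,h)$.
We choose $T$ in Lemma \ref{LT} such that $6c_0\|u\|\,\|T\|\le1$, and we put
\begin{equation}\label{a}
a=u+TQu .
\end{equation}
Adding the equations for $u$ and $TQu$, we see that {\em $a$ is the velocity of a
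solution of the linear problem with data $(F+\psi,g,h)$, where
$\psi\in C_0^\infty(\G)$.}

Let $X$ and $Y$ be Banach spaces continuously imbedded into $L_{1,loc}(\G)$.
We assume that $X$ contains the limit of every sequence which is bounded in $X$
and converges in $W^{1,2}$. By weak or weak$^*$ compactness, this is true for the
weighted Sobolev spaces with exponent $1<s\le\infty$ used below. A mapping
$\Lambda:X\cap W^{1,2}\to Y$ will be called {\em sublinear from $X$ to $Y$} if for
all $\epsilon,R>0$ there is a constant $C$ such that
\[
\|\Lambda z\|_Y\le\epsilon\,\|z\|_X+C\quad\mbox{for }z\in X,\ \|z\|\le R.
\]

\begin{Le}\label{LI}
Suppose that $T(Y\cap L_{3/2})\subset X$ and that $z\mapsto Q(a+z)$ is sublinear
from $X$ to $Y$. Then $u-a\in X$ and $Qu\in Y$. The second assumption holds, in
particular, if $a\in X$ and $Q$ is sublinear from $X$ to $Y$.
\end{Le}

\Proof Let $u_0=0$ and $u_{n+1}=a-TQu_n$. Then $u_{n+1}-u=T(Qu-Qu_n)$. By
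(\ref{Q}) and induction, $\|u_n-u\|\le2^{-n}\|u\|$. Thus $z_n=u_n-a$ converges to
$u-a$ in $W^{1,2}$, and $Qu_n$ is bounded in $L_{3/2}$. The closed graph theorem
gives
\[
\|Tf\|_X\le c_1\big(\|f\|_Y+\|f\|_{3/2}\big)\quad\mbox{for }f\in Y\cap L_{3/2}.
\]
We have $z_1=0$ and $z_{n+1}=-TQ(a+z_n)$. Taking $\epsilon=1/(2c_1)$, we find that
$z_n\in X$ and
\[
\|z_{n+1}\|_X\le\tfrac12\,\|z_n\|_X+C'\quad\mbox{for }n\ge1,
\]
with $C'$ independent of $n$. So the $z_n$ are bounded in $X$. Therefore
$u-a\in X$, and $Qu=Q(a+(u-a))\in Y$. The last assertion is the triangle
inequality. \eop

\section{The nonlinear term in weighted Sobolev spaces}

\subsection{Weighted Sobolev spaces}

For $\beta\in\mathbb R^d$ and $\delta\in\mathbb R^m$, let
\[
w_{\beta,\delta}=\prod_j\rho_j^{\beta_j}\,\prod_k\vartheta_k^{\delta_k},\qquad
\vartheta_k=\min(1,r_k/\rho).
\]
In \cite{mr}, the edge factors are written as $r_k/\rho$. The truncation expresses
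the convention that near a vertex only the edges ending there contribute.
Operations on tuples, such as $\delta+1$ and $\delta^\pm=\max(\pm\delta,0)$, are
performed componentwise. The spaces $W^{l,s}_{\beta,\delta}$ (for
$\delta_k>-2/s$) and $V^{l,s}_{\beta,\delta}$ have the norms
\[
\sum_{i=0}^l\|w_{\beta-l+i,\,\delta}\,\nabla^iv\|_s\quad\mbox{and}\quad
\sum_{i=0}^l\|w_{\beta-l+i,\,\delta-l+i}\,\nabla^iv\|_s ,
\]
respectively. The traces of $W^{l,s}_{\beta,\delta}$ on $\Gamma_j$ form the space
$W^{l-1/s,s}_{\beta,\delta}(\Gamma_j)$. By (\ref{sep}), at most one of the numbers
$\vartheta_k(x)$ is less than $\gamma/2$. Note also that
$\prod_j\rho_j\asymp\rho$, and hence $w_{1,1}\asymp r$.

\begin{Le}\label{LW}
Let $\omega=w_{\beta,\delta}$, where $-2<\delta_k\le0$ for all $k$, and let
$\alpha>0$. Then
\[
\int_{B(x,t)}|x-y|^{\alpha-3}\,\omega(y)\,dy\le c\,t^\alpha\,\omega(x)
\quad\mbox{for }x\in\G,\ 0<t\le\rho(x)/2 .
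\]
\end{Le}

\Proof It is enough to consider $\alpha=3$; the general case follows by summation
over dyadic shells. On $B(x,t)$, the functions $\rho$ and $\rho_j$ are comparable
to their values at $x$. Since at most one $\vartheta_k$ is small, we have
$\prod\vartheta_k^{\delta_k}\asymp1+\sum(r_k/\rho)^{\delta_k}$. Thus we only need
\[
\int_{B(x,t)}r_k^{\delta_k}\,dy\le c\,t^3\,r_k(x)^{\delta_k}.
\]
This is clear for $t\le r_k(x)/2$. Otherwise $B(x,t)$ lies in a ball of radius
$3t$ centered on the smooth curve $\overline M_k$. As $-2<\delta_k\le0$, the
integral is then at most $c\,t^{3+\delta_k}\le c'\,t^3r_k(x)^{\delta_k}$. \eop

\subsection{A pointwise inequality}

For $v\in W^{1,2}\cap W^{2,1}_{loc}$, we write
\[
U=|\nabla^2v|+\rho^{-1}|\nabla v|+\rho^{-2}|v|,\qquad
I_t(x)=\int_{B(x,t)}|x-y|^{-2}\,U(y)\,dy .
\]

\begin{Le}\label{LP}
For almost all $x\in\G$ and all $t\in(0,\gamma\rho(x)]$,
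\begin{equation}\label{P}
|v(x)|+t\,|\nabla v(x)|\le c\,\big(t^{-1/2}\|v\|+t\,I_t(x)\big).
\end{equation}
For $t=\gamma\rho(x)$, the term $t^{-1/2}\|v\|$ can be omitted.
\end{Le}

\Proof Consider the points $y=x+\tau e$, $|e|=1$, $\tau\le t/2$, of the cone with
vertex $x$ from Section 1.1. For smooth $v$, Taylor's formula at $y$ gives
\[
|v(x)|+t|\nabla v(x)|\le|v(y)|+2t|\nabla v(y)|
+2t\int_0^{t/2}|\nabla^2v(x+\tau'e)|\,d\tau' .
\]
Averaging over $y$, we get Sobolev's classical estimate
\begin{align*}
|v(x)|+t|\nabla v(x)|\le{}&c\,t^{-3}\int_{B(x,t)}\big(|v|+t|\nabla v|\big)\,dy\\
&+c\,t\int_{B(x,t)}|x-y|^{-2}\,|\nabla^2v|\,dy .
\end{align*}
By mollification, it holds for general $v$ at the Lebesgue points of
$(v,\nabla v)$, since the mollifications of $|y|^{-2}$ are bounded by
$c|y|^{-2}$. By H\"older's inequality, the first term on the right is at most
$c\,t^{-1/2}(\|v\|_6+\|\nabla v\|_2)$. If $t=\gamma\rho(x)$, then
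$|v|+t|\nabla v|\le c\,t^2U$ on $B(x,t)$, and this term is also at most
$c\,t\,I_t(x)$. \eop

\subsection{The estimate of the nonlinear term}

\begin{Le}\label{LQ}
Let $1<s<\infty$, $\beta\in\mathbb R^d$, and $0<\delta_k+2/s<2$ for all $k$. Then
$Q$ is sublinear from $W^{2,s}_{\beta,\delta}$ to $W^{0,s}_{\beta,\delta}$.
\end{Le}

\Proof Let $w=w_{\beta,\delta}$ and $\|v\|\le R$. The norm of $v$ in
$W^{2,s}_{\beta,\delta}$ is equivalent to $\|wU\|_s$. For $\eta>0$, we put
\[
K\varphi(x)=\int_{B(x,\,\min(\eta,\gamma\rho(x)))}|x-y|^{-5/2}\,\varphi(y)\,dy .
\]
The constants $c$ may depend on $R$, but not on $\eta$ or $v$.

1) Fix $x$ with $H=KU(x)<\infty$, and take $t=\min(H^{-1/2},\eta,\gamma\rho(x))$
in (\ref{P}). Since $I_t(x)\le t^{1/2}H\le t^{-3/2}$, we obtain
\[
|v(x)|\le c\,t^{-1/2},\qquad|\nabla v(x)|\le c\,t^{-3/2}.
\]
The product is at most $cH$ if $t=H^{-1/2}$, and at most $c\,\eta^{-2}$ if
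$t=\eta$. If $t=\gamma\rho(x)$, the last assertion of Lemma \ref{LP} gives
$|\nabla v(x)|\le c\,t^{1/2}H$, and the product is again at most $cH$. Thus,
\begin{equation}\label{PQ}
|Qv|\le c\,\big(KU+\eta^{-2}\chi_\eta\big)\quad\mbox{almost everywhere},
\end{equation}
where $\chi_\eta$ is the characteristic function of the set $\{\rho\ge\eta\}$.

2) Let $s'=s/(s-1)$. We write $w^s=\omega_1^{1-s}\omega_2$ with
$\omega_1=w_{0,-s'\delta^+}$ and $\omega_2=w_{s\beta,-s\delta^-}$. The assumption
on $\delta$ says precisely that $s'\delta_k^+<2$ and $s\delta_k^-<2$. So Lemma
\ref{LW} applies to both weights. By H\"older's inequality,
\[
(KU)^s\le(K\omega_1)^{s-1}\,K(\omega_1^{1-s}U^s)
\le c\,(\eta^{1/2}\omega_1)^{s-1}\,K(\omega_1^{1-s}U^s).
\]
We multiply by $w^s$, integrate, and change the order of integration. Since
$|x-y|<\gamma\rho(x)$ implies $|x-y|<\rho(y)/2$, Lemma \ref{LW} for $\omega_2$
yields
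\[
\int_\G w^s(KU)^s\,dx\le c\,\eta^{(s-1)/2}\int_\G\omega_2\,
K(\omega_1^{1-s}U^s)\,dx\le c\,\eta^{s/2}\int_\G w^sU^s\,dy .
\]
Together with (\ref{PQ}), this gives
\[
\|w\,Qv\|_s\le c\,\eta^{1/2}\,\|wU\|_s+c\,\eta^{-2}\,\|w\chi_\eta\|_s .
\]
The last norm is finite because $s\delta_k>-2$, and $\eta$ is arbitrary. \eop

\section{Regularity of weak solutions in $W^{2,s}_{\beta,\delta}$}

\subsection{Operator pencils and the linearized problem}

The following notions are needed only to state the hypotheses. Let $\xi\in M_k$,
let $\theta$ be the edge angle at $\xi$, and let $d_\pm$ be the numbers $d_j$ of
the two adjoining faces. A number $\lambda$ is an eigenvalue of the edge pencil if
the homogeneous linear problem in the tangent dihedron has a nonzero solution
$(\tau^\lambda\Phi(\varphi),\tau^{\lambda-1}\Psi(\varphi))$, where $\tau,\varphi$
are polar coordinates in the plane normal to the edge. If $d_++d_-\in\{0,6\}$ and
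$\theta<\pi$, or if $d_++d_-\in\{2,4\}$ and $\theta<\pi/2$, let $\mu(\xi)$ be the
least real part greater than 1 of these eigenvalues. Otherwise, let it be the
least positive real part. We put $\mu_k=\inf_{\xi\in M_k}\mu(\xi)$.

Similarly, $\lambda$ is an eigenvalue of the vertex pencil ${\mathfrak A}_j$ if
the homogeneous linear problem in the tangent cone $\{x:\,x/|x|\in\Omega_j\}$ at
$x^{(j)}$ has, away from the vertex, a nonzero variational solution
$(|x|^\lambda\Phi,|x|^{\lambda-1}\Psi)$ with $\Phi\in W^{1,2}(\Omega_j)$,
$\Psi\in L_2(\Omega_j)$.

The next theorem is from \cite[Sect.5]{mr-lp}. We use the form in which it is
quoted in \cite[Th.3.2]{mr}.

\begin{Th}\label{lin}
Let $(u,p)$ solve the linear problem with data $(F,g,h)$, and let $1<s<\infty$.
Assume that
\begin{itemize}
\item[{\rm(i)}] $g\in W^{1,s}_{\beta,\delta}$,
$h_j\in W^{2-1/s,s}_{\beta,\delta}(\Gamma_j)$, and $F\in V^*$ is given by
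{\rm(\ref{F})} with $f\in W^{0,s}_{\beta,\delta}$,
$\phi_j\in W^{1-1/s,s}_{\beta,\delta}(\Gamma_j)$;
\item[{\rm(ii)}] for each $j$, no eigenvalue of ${\mathfrak A}_j$ has its real
part in the closed interval with endpoints $-1/2$ and $2-\beta_j-3/s$;
\item[{\rm(iii)}] $\max(2-\mu_k,0)<\delta_k+2/s<2$ for each $k$;
\item[{\rm(iv)}] some pair
$(v,q)\in W^{2,s}_{\beta,\delta}\times W^{1,s}_{\beta,\delta}$ satisfies
$S_jv=h_j$, $N_j(v,q)=\phi_j$ on all $\Gamma_j$ and
$\nabla\cdot v+g\in V^{1,s}_{\beta,\delta}$.
\end{itemize}
Then $(u,p)\in W^{2,s}_{\beta,\delta}\times W^{1,s}_{\beta,\delta}$.
\end{Th}

Condition (iv) does not involve $f$, and it holds trivially when $g$, $h_j$ and
$\phi_j$ vanish.

\subsection{The nonlinear problem}

We can now prove the main theorem.

\begin{Th}\label{main}
Let $(u,p)\in W^{1,2}\times L_2$ be a weak solution of the Navier-Stokes problem,
and let $1<s<\infty$. If the conditions {\rm(i)--(iv)} of Theorem {\rm\ref{lin}}
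hold, then $(u,p)\in W^{2,s}_{\beta,\delta}\times W^{1,s}_{\beta,\delta}$.
\end{Th}

\Proof Take $X=W^{2,s}_{\beta,\delta}$ and $Y=W^{0,s}_{\beta,\delta}$. Since
$C_0^\infty(\G)\subset Y$, Theorem \ref{lin} shows that
$T(Y\cap L_{3/2})\subset X$ and that the function $a$ in (\ref{a}) belongs to $X$.
By Lemmas \ref{LQ} and \ref{LI}, we have $Qu\in Y$. Hence Theorem \ref{lin}
applies to $(u,p)$, with $f-Qu$ in place of $f$. \eop

\section{Regularity results in other weighted spaces}

\subsection{Weighted Sobolev spaces of first order}

Let $V^{-1,s}_{\beta,\delta}$ be the dual of $V^{1,s'}_{-\beta,-\delta}$. For the
linear problem, the following assertion is proved in \cite[Sect.5]{mr-lp} and
quoted in \cite[Th.3.1]{mr}. We deduce the nonlinear case from it.

\begin{Th}
Let $(u,p)$ be a weak solution of the Navier-Stokes problem, and let
$6/5<s<\infty$. Assume that
\begin{itemize}
\item[{\rm(i)}] $F\in V^*\cap V^{-1,s}_{\beta,\delta}$,
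$g\in W^{0,s}_{\beta,\delta}$, $h_j\in W^{1-1/s,s}_{\beta,\delta}(\Gamma_j)$;
\item[{\rm(ii)}] for each $j$, no eigenvalue of ${\mathfrak A}_j$ has its real
part in the closed interval with endpoints $-1/2$ and $1-\beta_j-3/s$;
\item[{\rm(iii)}] $\max(1-\mu_k,0)<\delta_k+2/s<1$ for each $k$.
\end{itemize}
Then $(u,p)\in W^{1,s}_{\beta,\delta}\times W^{0,s}_{\beta,\delta}$.
\end{Th}

\Proof Choose $t$ with $\max(3,s')<t<6$, and define $s_0>1$ by $1/s_0=1/s+1/t$.
We put $X=W^{1,s}_{\beta,\delta}$, $Y=W^{0,s_0}_{\beta,\delta}$ and
$w=w_{\beta,\delta}$. Since $|\nabla w|\le c\,w/r$, the unweighted Sobolev
inequality gives
\[
\|\varphi/w\|_{s_0'}\le c\,\|\varphi/w\|_{W^{1,s'}}
\le c\,\|\varphi\|_{V^{1,s'}_{-\beta,-\delta}} .
\]
Hence $Y\subset V^{-1,s}_{\beta,\delta}$. By the linear result, $a\in X$ and
$T(Y\cap L_{3/2})\subset X$.

For $\|v\|\le R$, let $E$ be the set where $|v|+|\nabla v|+w>L$. By Chebyshev's
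inequality, its measure $|E|$ tends to zero as $L\to\infty$, uniformly in $v$.
Moreover,
\[
\|w\,Qv\|_{s_0}\le\|v\|_{L_t(E)}\,\|w\nabla v\|_s+cL^3
\le c\,R\,|E|^{1/t-1/6}\,\|v\|_X+cL^3 .
\]
Thus $Q$ is sublinear from $X$ to $Y$. Lemma \ref{LI} gives $Qu\in Y$, and the
linear result applies to $(u,p)$. \eop

\subsection{Weighted H\"older spaces}

Let $0<\sigma<1$ and $\delta_k\ge0$. We write
$\Delta^\alpha f=|f(x)-f(y)|/|x-y|^\alpha$. The space
$C^{l,\sigma}_{\beta,\delta}$ consists of the functions which are of class $C^l$
in $\overline\G$ outside the edges and vertices and have finite norm
\begin{align}
&\sum_{i=0}^l\sup\,w_{\beta-l-\sigma+i,\,(\delta-l-\sigma+i)^+}\,|\nabla^iv|
+\sup_{|x-y|<r(x)/2}w_{\beta,\delta}(x)\,\Delta^\sigma\nabla^lv\nonumber\\
&\qquad+\sum_j\ \sum_{k:\,\sigma_k\le l}\
\sup_{\substack{x,y\in\G_{j,k}\\|x-y|<\rho(x)/2}}
\rho_j(x)^{\beta_j-\delta_k}\,
\Delta^{\sigma+\sigma_k-\delta_k}\nabla^{l-\sigma_k}v .\label{C}
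\end{align}
Here $\sigma_k=\lfloor\delta_k-\sigma\rfloor+1$ and
$\G_{j,k}=\{\rho_j<3\rho/2,\ r_k<3r/2\}$. Omitting the second line and the sign
${}^+$, one obtains the norm in ${\cal N}^{l,\sigma}_{\beta,\delta}$. The space
$C^{-1,\sigma}_{\beta,\delta}$ consists of the sums
$f_0+\sum\partial_{x_i}f_i$ with $f_0\in C^{0,\sigma}_{\beta+1,\delta+1}$ and
$f_i\in C^{0,\sigma}_{\beta,\delta}$. Spaces on $\Gamma_j$ are trace spaces.

These norms use the Euclidean distance, so it is understood here that $\G$ has no
slits, i.e., the edge angles are less than $2\pi$. On a small multiple of the
scale $\rho(x)$, the domain near $x$ is a uniformly bi-Lipschitz image of a
dihedron, a half-space or $\mathbb R^3$. Hence there is a number
$\gamma_1\in(0,\gamma]$ such that, for $\ell\le\rho(x)$, any two points
$y,y'\in B(x,\gamma_1\ell)$ are joined in $B(x,\ell/2)$ by a path of length at most
$c\,|y-y'|$.

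For the linear problem, the next assertion is proved in \cite{mr-sch} and quoted
in \cite[Th.3.3, 3.4]{mr}. Again we deduce the nonlinear case from it.

\begin{Th}
Let $(u,p)$ be a weak solution of the Navier-Stokes problem with right-hand sides
$f,g,h_j,\phi_j$, and let $l\in\{1,2\}$. Assume that
\begin{itemize}
\item[{\rm(i)}] $f\in C^{l-2,\sigma}_{\beta,\delta}$,
$g\in C^{l-1,\sigma}_{\beta,\delta}$,
$h_j\in C^{l,\sigma}_{\beta,\delta}(\Gamma_j)$,
$\phi_j\in C^{l-1,\sigma}_{\beta,\delta}(\Gamma_j)$;
\item[{\rm(ii)}] for each $j$, we have $\beta_j-\sigma<l+1/2$, and
${\mathfrak A}_j$ has no eigenvalue with
$-1/2<{\rm Re}\,\lambda\le l+\sigma-\beta_j$;
\item[{\rm(iii)}] for each $k$, we have $\delta_k\ge0$,
$l-\mu_k<\delta_k-\sigma<l$, and $\delta_k-\sigma\notin\mathbb Z$;
\item[{\rm(iv)}] some pair
$(v,q)\in C^{l,\sigma}_{\beta,\delta}\times C^{1,\sigma}_{\beta,\delta}$ satisfies
$S_jv=h_j$, $N_j(v,q)=\phi_j$ on all $\Gamma_j$ and
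$\nabla\cdot v+g\in{\cal N}^{l-1,\sigma}_{\beta,\delta}$.
\end{itemize}
Then $(u,p)\in C^{l,\sigma}_{\beta,\delta}\times C^{l-1,\sigma}_{\beta,\delta}$.
\end{Th}

\Proof 1) {\em The spaces.} Put $\beta'=\beta+2-l-\sigma$ and
$\delta'=\delta+2-l-\sigma$, so that $\beta_j'<5/2$ and $\delta_k'<2$. Let
$w_i=w_{\beta'-2+i,\,(\delta'-2+i)^+}$ and $w=w_2$. We define $X$ and, for
$0<\alpha\le\sigma$, the spaces $Y_\alpha$ by
\[
\|v\|_X=\sum_{i=0}^2\|w_i\nabla^iv\|_\infty,\qquad
Y_\alpha=C^{0,\alpha}_{\beta'+\alpha,\,(\delta'+\alpha)^+}.
\]
Conditions (ii) and (iii) remain true when $(l,\sigma,\beta,\delta)$ is replaced
by $(2,\alpha,\beta'+\alpha,(\delta'+\alpha)^+)$. For these parameters, the first
sum in (\ref{C}) is the norm in $X$. So the linear result gives
$T(Y_\alpha\cap L_{3/2})\subset X$. It also gives
$a\in C^{l,\sigma}_{\beta,\delta}$. We claim that
\begin{equation}\label{claim}
z\mapsto Q(a+z)\ \mbox{ is sublinear from $X$ to $Y_{\sigma/2}$ and has values
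in }Y_\sigma .
\end{equation}
Then $u-a\in X$ by Lemma \ref{LI}. Hence
$Qu\in Y_\sigma\subset C^{l-2,\sigma}_{\beta,\delta}$, and the linear result
applies to $(u,p)$.

2) {\em Local norms.} Let $\ell$ be the minimum of $\rho$ and of those $r_k$ for
which $\delta_k'>0$. On $B(x,\ell(x)/2)$, the functions $\rho$ and $w_i$ are
comparable to their values at $x$. We put
\[
|f|_{x,\alpha}=\sup_{B_x}|f|+\ell(x)^\alpha\,[f]_{\alpha,B_x},\qquad
B_x=B(x,\gamma_1\ell(x)),
\]
where $[\,\cdot\,]_{\alpha,B_x}$ is the H\"older seminorm on $B_x$. This norm is
submultiplicative and nondecreasing in $\alpha$. Furthermore,
\begin{equation}\label{loc}
\|f\|_{Y_\alpha}\le c\,\sup_x\,w(x)\,|f|_{x,\alpha}.
\end{equation}
Indeed, the first term of the norm in $Y_\alpha$ is $\sup w|f|$. Each of the other
terms involves a quotient $\Delta^{\alpha'}f$ with $0<\alpha'\le\alpha$, a weight
not exceeding $c\,w\,\ell^{\alpha'}$, and pairs of points with $w(y)\asymp w(x)$.
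For the second line of (\ref{C}), this holds because only edges with $\delta_k'<0$
occur, and then $\ell\asymp\rho_j$ and $w\asymp\rho_j^{\beta_j'}$ on $\G_{j,k}$ by
(\ref{sep}). The pairs with $y\in B_x$ are controlled by the seminorm, the others
by $\sup w|f|$. This proves (\ref{loc}).

If $|f|+t|\nabla f|\le M$ on $B(x,\ell(x)/2)$ for some $t>0$, then integration
along paths gives $|f(y)-f(y')|\le cM\min(1,|y-y'|/t)$ on $B_x$. Therefore,
\begin{equation}\label{int}
|f|_{x,\alpha}\le c\,M\,\big(1+\ell(x)/t\big)^\alpha .
\end{equation}

3) {\em The quadratic term.} Let $z\in X$, $\|z\|\le R$, $A=\|z\|_X$, $H=A/w$, and
$t=\min(\gamma\rho,H^{-2/5})$. For the function $z$ we have $U\le cH$, so that
$I_t\le c\,tH$ by Lemma \ref{LW}. Now Lemma \ref{LP} yields
\begin{equation}\label{z}
|z|+t\,|\nabla z|+t^2|\nabla^2z|\le c\,t^2H\le c\,t^{-1/2}.
\end{equation}
Consequently, $|Qz|+t|\nabla Qz|\le c\,t^{1/2}H$. By (\ref{int}),
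\[
w\,|Qz|_{x,\alpha}\le c\,A\,t^{1/2}\,(1+\ell/t)^\alpha .
\]
Since $w\ge c\,\ell^{5/2}$, the quotient $\ell/t$ is bounded for fixed $z$. Thus
$Qz\in Y_\sigma$. For $\alpha=\sigma/2<1/2$, the right-hand side is at most
$cA\,t^{1/2-\alpha}$. Where $t\le\eta$, this does not exceed
$c\,\eta^{1/2-\alpha}A$. Where $t>\eta$, it is bounded independently of $z$,
because $A=wH\le\eta^{-5/2}\sup_{\rho>\eta}w$. So $Q$ is sublinear from $X$ to
$Y_{\sigma/2}$. For $l=2$ we have $a\in X$, and (\ref{claim}) follows.

4) {\em The remaining terms for $l=1$.} In this case, all $\delta_k'$ are positive
and $\ell=r$. We have to consider
\[
Dz=Q(a+z)-Qz=Qa+(a\cdot\nabla)\,z+(z\cdot\nabla)\,a .
\]
From $a\in C^{1,\sigma}_{\beta,\delta}$, the inequality $r\,w_i\le c\,w_{i+1}$ and
(\ref{int}) with $r$ in place of $t$, we get
\[
|\nabla^ia|_{x,\sigma}\le c/w_i,\qquad|\nabla^iz|_{x,\sigma}\le cA/w_i
\qquad(i=0,1).
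\]
All exponents of the weight $w/(w_0w_1)=w_{3-\beta',\,\min(\delta',1)}$ are
positive. Hence $w|Dz|_{x,\sigma}\le c\,(1+A)\,r^\kappa$ with some $\kappa>0$.
Where $r\ge\eta$, we have $t\ge c_\eta(1+A)^{-2/5}$, and (\ref{int}), (\ref{z})
give $|z|_{x,\sigma}+|\nabla z|_{x,\sigma}\le c\,t^{-3/2-\sigma}$. Altogether,
\[
\sup_x\,w\,|Dz|_{x,\sigma}\le c\,\eta^\kappa(1+A)
+C_\eta\,(1+A)^{(3+2\sigma)/5}.
\]
The last exponent is less than 1. By (\ref{loc}), $D$ is sublinear from $X$ to
$Y_\alpha$ for every $\alpha\le\sigma$. Together with part 3), this proves
(\ref{claim}). \eop

\end{document}
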